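\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{a4wide}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\va}{\varepsilon}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\jy}{\langle y\rangle}

\begin{document}

\title[The sharp coupling range for segregated solutions]
{The sharp coupling range for segregated solutions of linearly coupled
nonlinear Schr\"odinger systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the linearly coupled Schr\"odinger system
$$
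-\Delta u_j+u_j=u_j^3-\va\sum_{i\ne j}u_i,\qquad u_j\in H^1(\R^3),\quad j=0,\dots,N-1.
$$
For $N=2$, Lin and Peng found segregated solutions in which each component
has $\ell$ bumps on a circle, when $\va>0$ is small depending on $\ell$. We
remove the smallness assumption. There is an absolute constant $\ell_0$ such
that, for every $\ell\ge\ell_0$, a necklace of $\ell$ bumps in each component
exists if and only if $0<\va\le1$. For $\va>1$ the two components of any
solution coincide.

For every $N\ge2$ we also construct solutions with $\ell$ bumps in each of
the $N$ components, for all $\ell\ge2$ and all $\va$ in an interval
$(0,\va_0)$ which does not depend on $\ell$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the system
\begin{equation}\label{sysN}
\left\{
\begin{array}{ll}
-\Delta u_j+u_j=u_j^3-\va\sum\limits_{i\ne j}u_i,\qquad & x\in\R^3,\\[2mm]
u_j\in H^1(\R^3),\quad j=0,\dots,N-1,
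\end{array}
\right.
\end{equation}
with $\va\in\R$. Its solutions are the profiles of standing waves of $N$
cubic Schr\"odinger equations with linear coupling. Systems of this kind
describe light in a coupler with $N$ cores, see \cite{AA}. Our main concern is
the case $N=2$:
\begin{equation}\label{sys}
\left\{
\begin{array}{ll}
-\Delta u+u=u^3-\va v,\qquad & x\in\R^3,\\[1mm]
-\Delta v+v=v^3-\va u,& x\in\R^3.
\end{array}
\right.
\end{equation}

Multi-bump solutions of \eqref{sys} have been obtained by perturbation from
$\va=0$. Ambrosetti, Colorado and Ruiz \cite{ACR} found solutions in which one
component has a single bump and the other has bumps near the vertices of
certain regular polytopes. The closest work to ours is that of Lin and Peng
\cite{LP}. They proved that for each $\ell\ge2$ there is $\va_0(\ell)>0$ such
that, for $0<\va<\va_0(\ell)$, \eqref{sys} has a solution whose components have
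$\ell$ positive bumps each, alternating along a circle. They also treated
$N=3$, with a single bump in the third component.

These results leave two questions open. The first is whether such solutions
exist when the coupling is not small. The second is whether there are
infinitely many of them for even one value of $\va$, since $\va_0(\ell)$ might
tend to zero. Infinitely many multi-bump solutions are known when external
potentials are present; see \cite{WY} for one equation, \cite{PW} for nonlinear
coupling and \cite{WaY} for linear coupling. For the autonomous scalar equation,
sign-changing ones were built in \cite{MPW}; they give solutions of \eqref{sys}
with $u=\pm v$, which are not segregated. Here we answer both questions and
find the exact range of $\va$.

We first fix some notation. Let $U$ be the positive radial solution in $H^1(\R^3)$
of $-\Delta U+U=U^3$. We use cylindrical coordinates $(r,\theta,x_3)$, and
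$T_\ell$ is the rotation by $\pi/\ell$ about the $x_3$-axis. For $\ell\ge2$, we
call a solution $(u,v)\in H^1(\R^3)\times H^1(\R^3)$ of \eqref{sys} an
\emph{$\ell$-necklace} if
\begin{itemize}
\item[(a)] $u$ is even in $x_2$ and $x_3$, $v=u\circ T_\ell$ and $u=v\circ T_\ell$;
\item[(b)] $u+v>0$ in $\R^3$, and $\partial_\theta u<0$ for $r>0$, $0<\theta<\pi/\ell$;
\item[(c)] $u$ has exactly $\ell$ local maximum points, and they form a regular
$\ell$-gon in the plane $x_3=0$, centered at the origin.
\end{itemize}
By (a) and (b), we have $u>|v|$ in the $\ell$ open wedges where $\cos\ell\theta>0$,
and $v>|u|$ in the $\ell$ open wedges where $\cos\ell\theta<0$. Thus the components
are segregated, and each has exactly $\ell$ positive bumps. The name is
borrowed from optics, see \cite{DK}.

Our main result is the following.

\begin{theorem}\label{main}
There is an integer $\ell_0$ such that, for every $\ell\ge\ell_0$ and every
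$\va\in\R$, problem \eqref{sys} has an $\ell$-necklace if and only if
$$
0<\va\le1 .
$$
This condition is necessary for every $\ell\ge2$. If $\va>1$, then every
solution of \eqref{sys} in $H^1(\R^3)\times H^1(\R^3)$ satisfies $u=v$.
\end{theorem}

For small coupling we can treat all $\ell\ge2$ and all $N\ge2$. Put
\begin{equation}\label{poly}
m=N\ell,\qquad
\xi_j=R\Bigl(\cos\frac{2\pi j}m,\sin\frac{2\pi j}m,0\Bigr),\qquad
d=2R\sin\frac\pi m,\qquad q=\frac{\sin(\pi/\ell)}{\sin(\pi/m)},
\end{equation}
where $j$ is taken modulo $m$, and let $\varrho(x)=\min_j|x-\xi_j|$.

\begin{theorem}\label{main2}
Let $N\ge2$. There are $\va_0>0$ and $C>0$, depending only on $N$, with the
following property. For every $\ell\ge2$ and $\va\in(0,\va_0)$ there are $R>0$
and a solution of \eqref{sysN} such that
\begin{equation}\label{close}
\Bigl|u_i(x)-\sum_{j\equiv i\ (\mathrm{mod}\,N)}U(x-\xi_j)\Bigr|
\le C\va e^{-\varrho(x)/2},\qquad i=0,\dots,N-1 .
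\end{equation}
Moreover $\va\,d\,e^{(q-1)d}\to\min\{\ell-1,2\}$ as $\va\to0$, uniformly in
$\ell$. If $N=2$, the solution is an $\ell$-necklace.
\end{theorem}

\begin{remark}
For each fixed $\va\in(0,1]$, Theorem~\ref{main} gives infinitely many
non-radial segregated solutions, no two of them congruent. This includes
$\va=1$, where the linear part of \eqref{sys} is no longer coercive.
\end{remark}

\begin{remark}
For $N=2$, Theorem~\ref{main2} gives the solutions of \cite[Theorem 1.1]{LP} on an
interval of $\va$ independent of $\ell$, with
$R\sim|\ln\va|/(2\sin\frac\pi\ell-2\sin\frac\pi{2\ell})$. This is the radius
used in the proof in \cite{LP}; the statement in the arXiv version has an
additional factor $2\sin\frac\pi\ell$.
\end{remark}

\begin{remark}
The two theorems decide the existence of $\ell$-necklaces except when
$2\le\ell<\ell_0$ and $\va_0\le\va\le1$. We do not settle these finitely many
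values of $\ell$, and our proof gives no numerical value for $\ell_0$.
\end{remark}

Let us describe the proof of Theorem~\ref{main}. In terms of $S=(u+v)/2$ and
$A=(u-v)/2$, system \eqref{sys} reads
\begin{equation}\label{SA}
-\Delta S+(1+\va)S=(S^2+3A^2)S,\qquad -\Delta A+(1-\va)A=(A^2+3S^2)A .
\end{equation}
Following Wei and Yan \cite{WY}, we use the number of bumps as the large
parameter. However, the distance between neighbouring bumps now stays bounded,
so they cannot be glued together one by one. A long necklace is close to a
straight periodic chain, like the solutions of Dancer \cite{D} for one equation.
Such a chain can be bent into a circle only if it is neither in tension nor in
compression. We know neither uniqueness nor non-degeneracy for chains, and we
replace both by the fixed point index in a cone. The main estimate says that a
chain with long period cannot be in tension, unless it is constant along its
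axis. The reason is that $A$ decays more slowly than $S$. Theorem~\ref{main2},
which we need for uniformity as $\va\to0$, is proved by a Lyapunov--Schmidt
reduction with the building block of \cite{ACR,LP} and with estimates uniform
in $\ell$.

We use the following known facts. In $\R^2$ and $\R^3$, and for $c>0$, the positive
solution of $-\Delta w+cw=w^3$ vanishing at infinity is unique up to translation
and radially decreasing, and the kernel in $L^2$ of its linearization is spanned
by its partial derivatives \cite{GNN,Kw,CGNT}. The equation $-\Delta w=w^3$ has no
nonzero nonnegative solution in $\R^3$ \cite{GS}. Finally, testing with
$\zeta^2/\phi$ shows that
\begin{equation}\label{AP}
\phi>0,\ \ -\Delta\phi\ge V\phi\ \text{ in }\Omega
\quad\Longrightarrow\quad
\int V\zeta^2\le\int|\nabla\zeta|^2\quad\text{for }\zeta\in C^1_c(\Omega).
\end{equation}
When $V$ is bounded, this extends to $\zeta\in H^1_0(\Omega)$.

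Section~2 contains the a priori estimates for chains. In Section~3 we bend the
chains and prove Theorem~\ref{main}. Section~4, which is independent of
Sections~2 and~3, contains the proof of Theorem~\ref{main2}. The energy
expansion it needs is in the appendix.

\section{Periodic chains}

In this section $\va\in(0,1]$ is fixed. Let $\T=\R/2\pi\mathbb Z$ and
$\Sigma=\R^2\times\T$, with points $(y,t)$, and let $\jy=(1+|y|^2)^{1/2}$. Denote by
$X_a$ the space of continuous functions on $\Sigma$, even in $y_2$ and in $t$,
with finite norm $\|u\|_{X_a}=\sup\jy^a|u|$. We write $X=X_2$ and
$\|\cdot\|=\|\cdot\|_{X_2}$. Put
$$
u^*(y,t)=u(y,t+\pi)=u(y,\pi-t),\qquad S=\tfrac12(u+u^*),\qquad A=\tfrac12(u-u^*).
$$
Then $S$ is even and $A$ is odd about $t=\pm\pi/2$. We work in the closed convex cone
$$
\K=\{u\in X:\ u+u^*\ge0,\ \ u(y,\cdot)\text{ is nonincreasing on }[0,\pi]\text{ for all }y\}.
$$
For $u\in\K$ we have $A\ge0$ in $\Omega=\{|t|<\pi/2\}$, and
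$S+|A|\le u(y,0)$ everywhere. If $A\equiv0$, then $u$ does not depend on $t$.

For $k>0$ let $\Delta_k=\Delta_y+k^2\partial_t^2$. A \emph{chain} with wave
number $k$ is a nonzero solution $u\in\K$ of
\begin{equation}\label{chain}
-\Delta_ku+u+\va u^*=u^3\quad\text{on }\Sigma .
\end{equation}
In the variables $(y,t/k)\in\R^3$, the pair $(u,u^*)$ solves \eqref{sys} and
$(S,A)$ solves \eqref{SA}. By interior estimates, all derivatives of a chain are
$O(\jy^{-2})$, which justifies the integrations by parts below. The \emph{stress} of a
chain is
$$
\sigma(u)=\int_\Sigma\Bigl(\frac12|\nabla_yu|^2-k^2u_t^2\Bigr),
$$
and the chain is \emph{tense} if $\sigma(u)\ge0$. Let $Q(y)$ be the positive radial
decaying solution of $-\Delta Q+(1+\va)Q=Q^3$ in $\R^2$. The chains independent of $t$ are
the translates of $Q$ in $y_1$. They have positive stress.

\begin{lemma}\label{stress}
Every chain satisfies $\int_\Sigma u_{y_1}^2=\int_\Sigma u_{y_2}^2$ and
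\begin{equation}\label{mid}
\sigma(u)=\pi\int_{\R^2}\Bigl(|\nabla_yS|^2+(1+\va)S^2-\frac12S^4-k^2A_t^2\Bigr)(y,\tfrac\pi2)\,dy .
\end{equation}
Every tense chain has $S>0$.
\end{lemma}

\begin{proof}
Let $w=(S,A)$ and
$$
\mathcal E=\tfrac12\bigl(|\nabla_yw|^2+k^2|w_t|^2+(1+\va)S^2+(1-\va)A^2\bigr)-\tfrac14(S^4+6S^2A^2+A^4).
$$
Multiplying \eqref{SA} by $y_iw_{y_i}$ gives
$\int_\Sigma\mathcal E=\int_\Sigma|w_{y_i}|^2=\int_\Sigma u_{y_i}^2$ for $i=1,2$.
Multiplying by $w_t$ shows that $H=\int_{\R^2}(\mathcal E-k^2|w_t|^2)\,dy$ does
not depend on $t$. Hence $2\pi H=\sigma(u)$. At $t=\pi/2$ we have $A=S_t=0$,
and \eqref{mid} follows.

If $S$ vanishes somewhere, then $S\equiv0$ by the strong maximum principle.
In that case $A>0$ in $\Omega$ and $A_t(\cdot,\pi/2)<0$ by Hopf's lemma, so that
$\sigma(u)<0$.
\end{proof}

\begin{lemma}\label{symm}
For a tense chain there is $y_0=(c,0)$ such that, in $\Omega$, the functions $S$
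and $A$ depend only on $|y-y_0|$ and $t$ and are nonincreasing in $|y-y_0|$. The point
$y_0$ is the only critical point of $u(\cdot,0)$, and it is a non-degenerate maximum.
\end{lemma}

\begin{proof}
We move planes. Fix a unit vector $e\in\R^2$. Let
$\Omega_\tau=\Omega\cap\{y\cdot e>\tau\}$, and let $S^\tau,A^\tau$ be the
reflections of $S,A$ in $\{y\cdot e=\tau\}$. On $\Omega_\tau$ put
$\alpha=((S-S^\tau)^+,(A-A^\tau)^+)$ and $D_\tau=\{\alpha\ne0\}$. The right-hand
sides of \eqref{SA} are nondecreasing in both $S\ge0$ and $A\ge0$, and $S_t=A=0$
on $\partial\Omega$. We test the equations for the differences with $\alpha$, and use
Poincar\'e's inequality in $t$ for its second component. This gives
$$
\|\alpha\|^2_{H^1(\Omega_\tau)}\le C\int_{D_\tau}(S^2+A^2)|\alpha|^2
\le C\|S^2+A^2\|_{L^2(D_\tau)}\|\alpha\|^2_{H^1(\Omega_\tau)},
$$
with $C$ independent of $\tau$. So $D_\tau$ is empty whenever
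$\|S^2+A^2\|_{L^2(D_\tau)}$ is small, and in particular for large $\tau$. Let
$\tau_0$ be the least number such that $D_\tau=\emptyset$ for all $\tau\ge\tau_0$. It
is finite because $S$ is positive and decays.

For $\tau\ge\tau_0$, the functions $S^\tau-S$ and $A^\tau-A$ are nonnegative
supersolutions in $\Omega_\tau$ of $-\Delta_k+1+\va$ and $-\Delta_k+1-\va$
respectively. If $S^{\tau_0}\not\equiv S$, then $S^{\tau_0}>S$ there, and also
$A^{\tau_0}>A$ unless $A\equiv0$. Dominated convergence then gives
$\|S^2+A^2\|_{L^2(D_\tau)}\to0$ as $\tau\to\tau_0$, against the choice of $\tau_0$.
Thus $S^{\tau_0}\equiv S$, and the equation for $S$ gives $A^{\tau_0}\equiv A$.

For $\tau>\tau_0$ we have $S^\tau\not\equiv S$, since $S$ is not periodic in $y$. By Hopf's
lemma, $\partial_eS<0$ and $\partial_eA\le0$ in $\Omega_{\tau_0}$. So for every $e$
the line of symmetry passes through the maximum point $y_0$ of $S(\cdot,0)$, which
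lies on $y_2=0$ by evenness. Finally, $-\partial_eS$ is a positive supersolution of
$-\Delta_k+1+\va$ in $\Omega_{\tau_0}$ vanishing on $\{y\cdot e=\tau_0\}$. Hence
$\partial_e^2S(y_0,0)<0$, while $\partial^2_eA(y_0,0)\le0$.
\end{proof}

We call a tense chain \emph{centered} if $y_0=0$.

\begin{lemma}\label{bound}
There is $C_0$, independent of $k$, such that
$\frac12<\|u\|_{L^\infty}\le C_0$ for all tense chains.
\end{lemma}

\begin{proof}
At a maximum point of $S$ we have $1\le S^2+3A^2\le3\|u\|_{L^\infty}^2$. This is
the lower bound.

Suppose that $M_n=\|u_n\|_{L^\infty}=u_n(0,0)\to\infty$ for centered tense chains
with wave numbers $k_n$. The functions
$\tilde u_n(y,s)=M_n^{-1}u_n(y/M_n,k_ns/M_n)$ have period $P_n=2\pi M_n/k_n$ in
$s$. Define $\tilde v_n$ in the same way from $u_n^*$. Along a subsequence they
converge in $C^2_{loc}(\R^3)$ to $\tilde u,\tilde v$, with
$-\Delta\tilde u=\tilde u^3$ and $\tilde u(0)=1$. Since $\tilde u_n\ge0$ for
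$|s|\le P_n/4$, the Liouville theorem of \cite{GS} shows that $P_n$ is bounded.
We may then assume that suitable integer multiples of $P_n$ converge to some $P\in(0,\infty)$.

By Harnack's inequality, a subsequence of
$(\tilde u_n+\tilde v_n)/(\tilde u_n+\tilde v_n)(0)$ converges to a function
$\hat S>0$, $P$-periodic in $s$, with
$-\Delta\hat S=(\tilde u^2-\tilde u\tilde v+\tilde v^2)\hat S$. The mean of $\hat S$
over a period is positive and superharmonic in $\R^2$, hence constant. This
forces $\tilde u\equiv0$, a contradiction.
\end{proof}

The next lemma is the main estimate.

\begin{lemma}\label{long}
If $k$ is small enough, every tense chain is independent of $t$.
\end{lemma}

\begin{proof}
Let $u$ be a tense chain which depends on $t$, and let $v=u^*$. We use the Euclidean
variables $(y,s)$, where $s=(t-\pi/2)/k$. Let $L=\pi/(2k)$ and $\Pi=\{|s|<L\}$.
Constants $C$ depend only on $C_0$. In $\Pi$ the functions $\phi=-u_s$ and $\psi=v_s$ are
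nonnegative and satisfy
\begin{equation}\label{der}
-\Delta\phi+\phi=3u^2\phi+\va\psi,\qquad-\Delta\psi+\psi=3v^2\psi+\va\phi .
\end{equation}
Hence they are positive. For $B=-A_s=(\phi+\psi)/2$ we get
\begin{equation}\label{eqB}
|S_s|\le B,\qquad-\Delta B+(1-\va)B=VB,\qquad0\le V\le3(u^2+v^2).
\end{equation}

\emph{Step 1: $u$ and $v$ are small for $|s|\le L/2$.} We use the usual test
function argument for stable solutions, cf.\ \cite{F}. Apply \eqref{AP} to
both equations \eqref{der}, add, and use
$\zeta_1^2\psi/\phi+\zeta_2^2\phi/\psi\ge-2\zeta_1\zeta_2$. For
$\zeta_1,\zeta_2\in C^1_c(\Pi)$ we find
$$
3\int(u^2\zeta_1^2+v^2\zeta_2^2)\le
\int\bigl(|\nabla\zeta_1|^2+|\nabla\zeta_2|^2+\zeta_1^2+\zeta_2^2+2\va\zeta_1\zeta_2\bigr).
$$
Take $\zeta_1=u\zeta^2$ and $\zeta_2=v\zeta^2$. By \eqref{sys}, the right-hand side equals
$\int(u^4+v^4)\zeta^4+4\int(u^2+v^2)\zeta^2|\nabla\zeta|^2$. Young's inequality gives
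$\int(u^4+v^4)\zeta^4\le8\int|\nabla\zeta|^4$. So the integral of $u^4+v^4$ over any ball
of radius $L/8$ with center in $\{|s|\le L/2\}$ is at most $C/L$. As
$|\nabla u|+|\nabla v|\le C$, we conclude that for large $L$
\begin{equation}\label{small}
S^2+3A^2\le\va\qquad\text{for }|s|\le L/2 .
\end{equation}

\emph{Step 2: $S$ grows at rate at least $1$.} Let
$\Theta(s)=\|S(\cdot,s)\|_{L^2(\R^2)}$. By \eqref{small}, for $|s|\le L/2$,
$$
\Theta\Theta''+\Theta'^2=\int_{\R^2}\bigl(S_s^2+|\nabla_yS|^2+(1+\va-S^2-3A^2)S^2\bigr)
\ge\Theta'^2+\Theta^2 .
$$
Thus $\Theta''\ge\Theta$. Since $\Theta'(0)=0$, we obtain for $2\le D\le L/2$
\begin{equation}\label{grow}
\Theta(0)\sinh D\le\Theta'(D)\le\|S_s(\cdot,D)\|_{L^2}\le\|B(\cdot,D)\|_{L^2}.
\end{equation}

\emph{Step 3: $B$ grows at rate at most $\mu=\sqrt{1-\va}$.} Fix $y$ and let
$b(\rho)$ be the mean of $B$ on the sphere of radius $\rho<L$ about $(y,0)$. By
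\eqref{eqB}, $(\rho b)''\le\mu^2\rho b$, and therefore $b(\rho)\le e^{\mu\rho}B(y,0)$.
By Harnack's inequality, $B(y,D)$ is at most $C$ times the integral of $B$ over the unit
ball about $(y,D)$. This ball lies within distance $D+1$ of $(y,0)$. Hence
$$
B(y,D)\le CD^3e^{\mu D}B(y,0)\qquad\text{for all }y\in\R^2 .
$$

With \eqref{grow} this gives $\Theta(0)\le CD^3e^{(\mu-1)D}\|B(\cdot,0)\|_{L^2}$.
Harnack's inequality and the gradient estimate give $|\nabla S|\le CS$. So \eqref{mid} yields
$$
\sigma(u)\le\pi\bigl(CD^6e^{2(\mu-1)D}-1\bigr)\|B(\cdot,0)\|_{L^2}^2 .
$$
Since $\mu<1$, we can fix $D$ so that the bracket is negative. For large $L$ this
contradicts $\sigma(u)\ge0$.
\end{proof}

We collect what is needed later.

\begin{proposition}\label{apriori}
There are $k_0\in(0,\sqrt\va\,]$, $k_1\ge3(\|Q\|_{L^\infty}+1)$ and $\Lambda$ such that
\begin{itemize}
\item[(i)] for $k=k_0$ and $k=k_1$, the only centered tense chain is $Q$;
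\item[(ii)] for $k\in[k_0,k_1]$, every centered tense chain satisfies $\frac12<\|u\|<\Lambda$.
\end{itemize}
\end{proposition}

\begin{proof}
Take $k_0\le\sqrt\va$ as in Lemma~\ref{long}, and $k_1=3(C_0+1)$. Since $A$ has mean
zero in $t$, testing its equation with $A$ gives $k^2\int A^2\le3C_0^2\int A^2$. So
$A\equiv0$ for $k=k_1$, and (i) follows.

For (ii) we first show that $u(y,0)\to0$ as $\rho=|y|\to\infty$, uniformly over the
chains in question. The function
$$
E(\rho)=\int_\T\Bigl(\frac12u_\rho^2-\frac12\bigl(k^2u_t^2+u^2+\va uu^*\bigr)+\frac14u^4\Bigr)dt
$$
satisfies $E'=-\rho^{-1}\int_\T u_\rho^2$ and $E(\infty)=0$. So $E\ge0$. Suppose that
$u_n(y_n,0)\ge c>0$ with $|y_n|\to\infty$. Along a subsequence, $k_n\to k$ and $u_n$
converges in $C^2_{loc}$ to a bounded solution $\bar u$ of \eqref{chain}. It has $E\ge0$, and
$\bar u(\cdot,0)\ge c$ by Lemma~\ref{symm}. By the monotonicity in that lemma and interior
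estimates, $\bar u$ converges with its derivatives, as $\rho\to\infty$, to a solution
$w(t)\not\equiv0$ of $-k^2w''+w+\va w^*=w^3$. Then $E(\infty)=-\frac14\int_\T w^4<0$ for $\bar u$,
a contradiction.

Let $\gamma=k_0/4$. We now have a uniform $\rho_0$ such that
$3u(y,0)^2\le\gamma^2$ for $|y|\ge\rho_0$. Regard \eqref{SA} as two linear equations in this
region. Then $e^{-\gamma|y|}$ is a positive strict supersolution of the first, and
$e^{-\gamma|y|}\cos(t/2)$ is one of the second in $\Omega$. The maximum principle, applied
to $S$ and to $A/\cos(t/2)$, gives $|u|\le Ce^{-\gamma|y|}$. With Lemma~\ref{bound} this proves (ii).
\end{proof}

\section{Segregated solutions for two coupled equations}

The main step towards Theorem~\ref{main} is the following result.

\begin{proposition}\label{bend}
Let $\va_n\in(0,1]$, $\va_n\to\va>0$, and let $\ell_n\to\infty$ be integers. Along a
subsequence, \eqref{sys} with coupling $\va_n$ has an $\ell_n$-necklace $(u_n,v_n)$.
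Moreover, there are $k_n\to k>0$ and a chain $u$ with wave number $k$ and zero stress such that
$$
\sup_{r>0,\,\theta,\,x_3}\bigl|u_n(x)-u(r-\ell_n/k_n,\,x_3,\,\ell_n\theta)\bigr|\to0 .
$$
\end{proposition}

Fix such sequences, and let $k_0,k_1,\Lambda$ be given by Proposition~\ref{apriori} for
the limit $\va$. For $k\in[k_0,k_1]$ and an integer $\ell$, we put $R=\ell/k$ and use the coordinates
$$
y=(r-R,x_3),\qquad t=\ell\theta
$$
to regard functions on $\Sigma$ as functions on $\R^3$, defined off the axis. Then
\begin{equation}\label{lap}
\Delta=\Delta_y+\frac1{\ell\delta}\partial_{y_1}+\frac1{\delta^2}\partial_t^2,
\qquad\delta=\delta(y)=\frac r\ell=\frac1k+\frac{y_1}\ell .
\end{equation}
We also allow $\ell=\infty$. In that case $x=(y,t/k)$, $\delta=1/k$ and $\Delta=\Delta_k$.

For $\va'\in(0,1]$ and $f\in X_6$, consider the problem
\begin{equation}\label{lin}
-\Delta w+w+\va'w^*=f\ \text{ in }\R^3,\qquad w\to0\ \text{ as }|y|\to\infty,
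\end{equation}
for $w=w(y,t)$ even in $y_2$ and $t$. When $\ell$ is finite, $w$ is defined only for
$y_1\ge-R$, and does not depend on $t$ at $y_1=-R$. We extend it to $y_1<-R$ as
$(1+R+y_1)^+w(-R,y_2)$. We denote the resulting function on $\Sigma$ by
$\G f=\G_{\va',k,\ell}f$.

\begin{lemma}\label{green}
Let $\va'\in(0,1]$, $k\in[k_0,k_1]$ and $20\le\ell\le\infty$. Then \eqref{lin} has a unique
solution, and
\begin{equation}\label{dec}
|w|+|\nabla_xw|\le C\|f\|_{X_6}\jy^{-4}
\end{equation}
with $C$ depending only on $k_0$. The map $(\va',k,1/\ell,f)\mapsto\G f\in X$ is continuous,
and its values for $\|f\|_{X_6}\le1$ form a relatively compact set. If $f\in\K\cap X_6$, then $\G f\in\K$.
\end{lemma}

\begin{proof}
With $w_\pm=(w\pm w^*)/2$ and $f_\pm=(f\pm f^*)/2$, the problem splits into
$(-\Delta+1\pm\va')w_\pm=f_\pm$, and $w_-=0$ on the boundary of $\{|t|<\pi/2\}$. Uniqueness
follows from the maximum principle.

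We get $w_+$ by convolution with a positive kernel bounded by $e^{-|x|}/(4\pi|x|)$. Since $|y|$ is a
$1$-Lipschitz function of $x$, we have $|w_+|\le C\|f\|_{X_6}\jy^{-6}$.

For $w_-$ we use a barrier. Let $h=((20/k_0)^2+|y|^2)^{1/2}$ and $\Phi=h^{-4}\cos(t/2)$.
Then $h/\delta\ge10$, $\Delta_yh^{-4}\le16h^{-6}$ and $|\nabla_yh^{-4}|\le4h^{-5}$. By \eqref{lap},
$$
-\Delta\Phi\ge h^{-6}\cos\frac t2\,\Bigl(\frac{h^2}{4\delta^2}-\frac{4h}{\ell\delta}-16\Bigr)\ge h^{-6}
\qquad\text{for }|t|<\frac\pi2 .
$$
If $\ell$ is finite, then $f_-=O(|x|^{-6})$ and $w_-$ is again given by convolution. If $\ell=\infty$,
we solve the Dirichlet problem in $\{|t|<\pi/2\}$ by exhaustion, using $\Phi$, and extend by odd
reflection. In both cases the maximum principle gives $|w_-|\le C\|f\|_{X_6}\Phi$ for
$|t|<\pi/2$. Interior estimates give $w\in C^1(\R^3)$ and \eqref{dec}.

Since $|w_t|\le\delta|\nabla_xw|$, the functions $\G f$ with $\|f\|_{X_6}\le1$ are bounded in $X_4$
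and uniformly Lipschitz on compact sets. So they are relatively compact in $X$. Continuity
follows by passing to the limit in \eqref{lin} and using uniqueness.

Let $f\in\K\cap X_6$. Then $w_+\ge0$. The continuous function $\phi=-w_t$ vanishes on the boundary of
$\{0<t<\pi\}$ and at infinity. Suppose that its infimum over this set is $-c<0$. In the
sense of distributions,
$$
(-\Delta+1)(\phi+c)=c+\va'\phi(y,\pi-t)-f_t\ge(1-\va')c\ge0 .
$$
The strong maximum principle gives $\phi\equiv-c$, which is absurd. So $\phi\ge0$ and $\G f\in\K$.
\end{proof}

To fix the translations in $y_1$ without leaving the cone, we put a weight in the
nonlinearity. Let $g=\tanh y_1$, and define
$$
\lambda(u)=\frac12\tanh\Bigl(\int_\Sigma gu^4\Bigr),\qquad
\F_{\va',k,\ell}(u)=\G_{\va',k,\ell}\bigl[(1+\lambda(u)g)u^3\bigr].
$$
The weight lies between $\frac12$ and $\frac32$ and does not depend on $t$. So $\F_{\va',k,\ell}$ maps $\K$
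into $\K$, and it is continuous and compact. We write $\F^n_k=\F_{\va_n,k,\ell_n}$ and
$\F_k=\F_{\va,k,\infty}$. A fixed point $u$ of $\F^n_k$ with $\lambda(u)=0$ gives a solution
$(u,u^*)\in H^1(\R^3)\times H^1(\R^3)$ of \eqref{sys} with coupling $\va_n$.

\begin{lemma}\label{mult}
{\rm(i)} Every nonzero fixed point of $\F_k$ in $\K$ is a chain. If it is tense, it is centered.

{\rm(ii)} Let $k_n\in[k_0,k_1]$, $u_n=\F^n_{k_n}(u_n)\in\K$ and $\frac12\le\|u_n\|\le\Lambda+1$. Along a
subsequence, $k_n\to k$, $u_n\to u=\F_k(u)$ in $X$ and in $C^2_{loc}$, and
\begin{equation}\label{sign}
\frac{\ell_n}{k_n}\,\lambda(u_n)\to\frac{4\,\sigma(u)}{\int_\Sigma g'u^4}.
\end{equation}
\end{lemma}

\begin{proof}
(i) Multiplying the equation by $u_{y_1}$ gives $\lambda(u)\int g'u^4=0$. So $\lambda(u)=0$ and $u$
is a chain. If it is tense, it is even about $y_1=c$ by Lemma~\ref{symm}. Then $\int gu^4$
has the sign of $c$, and so $c=0$.

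(ii) The convergence follows from Lemma~\ref{green} and interior estimates. In $\R^3$ we have
$-\Delta u_n+u_n+\va_nu_n^*=(1+\lambda(u_n)g)u_n^3$. Multiply this by
$(x_1\partial_1+x_2\partial_2-2x_3\partial_3)u_n$ and integrate. The vector field used here has zero
divergence and commutes with $T_{\ell_n}$, so we obtain
$$
\frac{\lambda(u_n)}4\int_{\R^3}r\,g'u_n^4\,dx=
\int_{\R^3}\bigl(2(\partial_3u_n)^2-(\partial_1u_n)^2-(\partial_2u_n)^2\bigr)dx .
$$
Write both sides as integrals over $\Sigma\cap\{y_1>-R\}$ with measure $r\,dy\,dt$, and divide by
$R=\ell_n/k_n$. We have $r/R\to1$ and $r/R\le C\jy$. By \eqref{dec} and dominated convergence,
the right-hand side tends to $\int_\Sigma(2u_{y_2}^2-u_{y_1}^2-k^2u_t^2)$, which is $\sigma(u)$ by
Lemma~\ref{stress}. The left-hand side is $\frac14R\lambda(u_n)(\int_\Sigma g'u^4+o(1))$.
\end{proof}

Let $i(\F,\OO)$ be the fixed point index, relative to $\K$, of a compact map $\F$ on a bounded
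relatively open set $\OO\subset\K$ with no fixed point on its relative boundary
\cite[Section 11]{Am}. It is the Leray--Schauder degree of the identity minus the composition of $\F$ with any
retraction onto $\K$. It is invariant under homotopy and excision, and it vanishes if there
is no fixed point. If $\F$ takes its values in a closed convex subset of $\K$, it equals the
index relative to that subset. Let $\B=\{u\in\K:\|u-Q\|<\eta\}$, and note that $\F_k(Q)=Q$.

\begin{lemma}\label{index}
If $\eta\in(0,1)$ is small, then $Q$ is the only fixed point of $\F_{k_0}$ and of $\F_{k_1}$ in
$\overline\B$, and
$$
i(\F_{k_1},\B)=\pm1,\qquad i(\F_{k_0},\B)=0 .
$$
\end{lemma}

\begin{proof}
Let $X^0\subset X$ consist of the functions independent of $t$. The map
$\F^0(u)=\F_k(u^+)$ on $X^0$ is $C^1$ and does not depend on $k$. If $z=(\F^0)'(Q)z$, then
$$
-\Delta z+(1+\va)z-3Q^2z=c\,gQ^3,\qquad c=2\int_\Sigma gQ^3z .
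$$
Multiplying by $Q_{y_1}$ gives $c\int g'Q^4=0$, so $c=0$. Since $z$ is even in $y_2$, it is a
multiple of $Q_{y_1}$, and then $c=0$ gives $z=0$. Thus $Q$ is an isolated fixed point of $\F^0$,
with index $\pm1$. We take $\eta$ so small that it is the only one within distance $\eta$.

Let $k=k_1$. Put $P_\tau u=\tau u+(1-\tau)\frac1{2\pi}\int_\T u\,dt$ for $\tau\in[0,1]$. These maps preserve
$\K$. If $u=P_\tau\F_k(u)$ with $u\in\overline\B$, then
$$
(-\Delta_k+1-\va)A=\tau(1+\lambda(u)g)(A^2+3S^2)A .
$$
Hence $k_1^2\int A^2\le\frac92(\|Q\|_{L^\infty}+1)^2\int A^2$. So $A\equiv0$, $u\in X^0$ and
$u=Q$. Since $P_0\F_k$ takes its values in $\K\cap X^0$, where it agrees with $\F^0$, we get
$i(\F_{k_1},\B)=\pm1$.

Let $k=k_0$ and $f_0=(1+\cos t)e^{-|y|^2}\in\K$. Suppose that $u=\F_k(u)+\tau\G_{\va,k,\infty}f_0$ with
$u\in\overline\B$ and $\tau\in[0,1]$. If $u$ depends on $t$, then $\phi=-u_t$ satisfies
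$(-\Delta_k+1)\phi\ge\frac32u^2\phi$ in $\{0<t<\pi\}$ and is positive there. By \eqref{AP} with
$\zeta=Q\sin t$,
$$
\frac32\int_{\{0<t<\pi\}}u^2Q^2\sin^2t\le\frac\pi2\int_{\R^2}\bigl(Q^4+(k_0^2-\va)Q^2\bigr)
\le\frac\pi2\int_{\R^2}Q^4 .
$$
For $u=Q$ the left-hand side is $\frac{3\pi}4\int Q^4$, so this is impossible when $\eta$ is small.
Hence $u\in X^0$, which forces $\tau=0$ and $u=Q$. The homotopy is therefore admissible and has
no fixed point at $\tau=1$. So $i(\F_{k_0},\B)=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{bend}]
\emph{Step 1: existence.} We claim that for large $n$ there are $k_n\in[k_0,k_1]$ and a fixed
point $u_n\in\K$ of $\F^n_{k_n}$ with $\frac12\le\|u_n\|\le\Lambda$ and $\lambda(u_n)=0$. Suppose that this
fails along a subsequence, and set
$$
\OO=\{u\in\K:\ \tfrac12<\|u\|<\Lambda,\ \lambda(u)>0\}.
$$
By Lemma~\ref{mult}, as $n\to\infty$ the fixed points of the maps $\F^n_k$ in $\overline\OO$ subconverge to
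centered tense chains. By Proposition~\ref{apriori}(ii) and our assumption, for large $n$
none of them lies on the relative boundary of $\OO$. Hence
\begin{equation}\label{hom}
i(\F^n_{k_0},\OO)=i(\F^n_{k_1},\OO).
\end{equation}

Let $k\in\{k_0,k_1\}$, and decrease $\eta$ so that $\frac12<\|u\|<\Lambda$ on $\overline\B$. The fixed points
of $\F^n_k$ in $\overline\OO$ tend to $Q$, by Proposition~\ref{apriori}(i). Those in $\overline\B$ tend
to $Q$ by Lemma~\ref{index}, and they have $\lambda>0$ for large $n$ by \eqref{sign}, since $\sigma(Q)>0$. So for large
$n$ the two sets of fixed points coincide and lie in $\OO\cap\B$. By excision,
$i(\F^n_k,\OO)=i(\F^n_k,\B)$. By Lemma~\ref{green}, the fixed points in $\overline\B$ of
$\tau\F^n_k+(1-\tau)\F_k$, $0\le\tau\le1$, also tend to $Q$. So $i(\F^n_k,\B)=i(\F_k,\B)$ for large $n$.
Now \eqref{hom} contradicts Lemma~\ref{index}, and the claim is proved.

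By Lemma~\ref{mult}, a subsequence of $u_n$ converges in $X$ and in $C^2_{loc}$ to a centered
chain $u$ with $\sigma(u)=0$. This chain has $S>0$ and depends on $t$. The pair
$(u_n,v_n)=(u_n,u_n^*)$ solves \eqref{sys} and satisfies (a). For large $n$, the function $u_n+v_n$ in $\R^3$
and the function $-\partial_\theta u_n$ in $\{0<\theta<\pi/\ell_n\}$ are nonnegative and not identically zero. Since
$\partial_t$ commutes with $\Delta$, equations \eqref{der} and \eqref{eqB} hold with $\partial_t$ in place of
$\partial_s$. So (b) follows from the strong maximum principle.

\emph{Step 2: the number of bumps.} By (b), each local maximum point of $u_n$ lies on the axis or has $t=0$.
We show that its coordinate $y$ is bounded independently of $n$. In doing so we drop the index $n$.

At such a point $p$ we have $A\ge0$ and
\begin{equation}\label{atp}
0\le-\Delta u=u^3-(1+\va)S-(1-\va)A,\qquad\text{so}\qquad S\le u^3,\quad1-\va\le u^2 .
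\end{equation}
Suppose that $|y|$ is large at $p$. Then $u(p)\le\Lambda|y|^{-2}$ is small, so $A(p)\ge u(p)/2>0$. In
particular $p$ is off the axis, and $0<\delta=\delta(y)\le|y|/2$. For $|y'-y|<\delta$ use the variable
$Y=(y'-y)/\delta$. Then
$$
\delta^2\Delta=\Delta_Y+(\ell+Y_1)^{-1}\partial_{Y_1}+(1+Y_1/\ell)^{-2}\partial_t^2,
\qquad\delta^2(1-\va+u^2+v^2)\le C|y|^{-2}.
$$
Thus, for $|Y|<1$, the function $A$ on $\{|t|<\pi/2\}$ and the function $B=-A_t$ on $\{0<t<\pi\}$ are positive solutions
of uniformly elliptic equations with uniformly bounded coefficients. The first vanishes at $t=\pi/2$
and the second at $t=0$. Harnack's inequality and the Hopf barrier, applied to each of them, give
$$
-A_{tt}(y,0)=B_t(y,0)\ge cB(y,\tfrac\pi2)=-cA_t(y,\tfrac\pi2)\ge c^2A(y,0)\ge\tfrac12c^2u(p),
$$
with $c>0$ independent of $n$ and $p$. Harnack's inequality and Schauder estimates in $\R^3$ give
$|\nabla S|+|D^2S|\le CS$, so that $|S_{tt}|\le C(\delta+\delta^2)S$. At $p$ we have $\nabla_yu=0$ and
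$\Delta_yu\le0$. By \eqref{lap} and \eqref{atp}, this implies $-u_{tt}\le\delta^2u^3$ at $p$. Altogether
$$
\tfrac12c^2u(p)\le-A_{tt}(p)=-u_{tt}(p)+S_{tt}(p)\le C|y|^2u(p)^3\le C|y|^{-2}u(p).
$$
So $|y|$ is bounded, as claimed.

On a fixed large disc, $u_n(\cdot,0)$ converges in $C^2$ to a function whose only critical point is a
non-degenerate maximum (Lemma~\ref{symm}). So for large $n$ it has exactly one critical point there,
and this point lies on $y_2=0$ by evenness. Since $u_n$ attains its maximum, (c) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that there are $\ell_n\to\infty$ and $\va_n\in(0,1]$ for which no $\ell_n$-necklace exists.
Theorem~\ref{main2}, proved in the next section, gives $\va_n\ge\va_0$. A convergent subsequence of
$\va_n$ then contradicts Proposition~\ref{bend}. This proves the existence of $\ell_0$.

Let $\va>1$, and let $(u,v)$ be any solution in $H^1\times H^1$. By \eqref{SA},
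$(-\Delta-V)A=(\va-1)A$ with $V=A^2+3S^2\in L^2(\R^3)$. Koch and Tataru \cite{KT} proved that $-\Delta-V$
has no positive eigenvalue when $V\in L^2(\R^3)$. So $A\equiv0$.

Finally, suppose that $\va\le0$ and that $(u,v)$ is an $\ell$-necklace. Like all $H^1$ solutions, it is smooth
and vanishes at infinity. Let $v^-=\max\{-v,0\}$. Where $v<0$ we have $u>v^-$, and so
$S^2+3A^2=u^2-uv+v^2\ge3v^2$. Applying \eqref{AP} to $S$ with $\zeta=v^-$, and using the equation for $v$, we get
$$
3\int(v^-)^4\le\int\bigl(|\nabla v^-|^2+(1+\va)(v^-)^2\bigr)=\int(v^-)^4+\va\int(u+v^-)v^- .
$$
Hence $v\ge0$. By (a) and the strong maximum principle, $u$ and $v$ are positive. If $\va\le-1$, then $S$ is
superharmonic. So $S\ge c/|x|$ for large $|x|$, and $S\notin L^2$. If $-1<\va\le0$, the system is cooperative
and its matrix $\left(\begin{smallmatrix}1&\va\\ \va&1\end{smallmatrix}\right)$ is positive definite.
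Under these conditions, Busca and Sirakov \cite{BS} proved that each component of a positive solution
vanishing at infinity is radial and strictly decreasing about some point. This contradicts (c).
\end{proof}

\section{Segregated solutions for $N$ coupled equations}

In this section and in the appendix, $\va>0$ is small. Constants depend only on $N$, and $o(1)$ denotes a
quantity tending to zero with $\va$, uniformly in $\ell\ge2$. We write \eqref{sysN} as
$-\Delta w+\mathbf Mw=f(w)$, where $f(w)=(w_i^3)_i$, $\mathbf M=(1-\va)\mathbf I+\va\mathbf J$, and
$\mathbf J$ is the matrix with all entries $1$. Components are numbered modulo $N$. The energy is
$$
I(w)=\frac12\int_{\R^3}\bigl(|\nabla w|^2+\mathbf Mw\cdot w\bigr)-\frac14\sum_i\int_{\R^3}w_i^4 .
$$
With $\mu=\sqrt{1-\va}$, the Green matrix of $-\Delta+\mathbf M$ is $\mathbf G=G\,\mathbf I-\Gamma\mathbf J$, where
\begin{equation}\label{G}
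G=\frac{e^{-\mu|x|}}{4\pi|x|},\qquad
\Gamma=\frac{e^{-\mu|x|}-e^{-\sqrt{1+(N-1)\va}\,|x|}}{4\pi N|x|},\qquad
0\le\Gamma\le\min\{G,\,C\va e^{-\mu|x|}\}.
\end{equation}

As in \cite{ACR,LP}, we start from an exact solution near $(U,0,\dots,0)$. Consider the equation
$w=\mathbf G*f(w)$ for continuous radial $w$ with $w_1=\dots=w_{N-1}$, in the norm $\sup e^{|x|/2}|w|$. At
$\va=0$ and $w=(U,0,\dots,0)$, its linearization is an injective compact perturbation of the identity.
The implicit function theorem gives a solution $(U_\va,V_\va,\dots,V_\va)$ with
\begin{equation}\label{block}
|U_\va-U|+|V_\va|\le C\va e^{-|x|/2}.
\end{equation}
Recall \eqref{poly}. Let $W_j$ be the solution with component $U_\va(x-\xi_j)$ in place $j$ modulo $N$ and
$V_\va(x-\xi_j)$ in the other places, and let $W=\sum_{j=0}^{m-1}W_j$.

Since $\sin\frac\pi\ell\ge\sin\frac{2\pi}m$ and $m\ge4$, we have $\sqrt2\le q\le N$. Define $d_*$ and $\beta$ by
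\begin{equation}\label{beta}
\beta=\va e^{-d_*}=e^{-qd_*}/d_* .
\end{equation}
Then $d_*$ is comparable to $|\ln\va|$. We let $R$ vary in the interval given by
$$
d=d_*+s,\qquad|s|\le2 .
$$

Let $T$ be the rotation by $2\pi/m$ about the $x_3$-axis. Let $\mathcal X$ be the space of continuous maps
$w:\R^3\to\R^N$, even in $x_3$, such that
$$
w_{i+1}\circ T=w_i,\qquad w_{-i}(x_1,-x_2,x_3)=w_i(x),\qquad\|w\|_*=\sup e^{\varrho/2}|w|<\infty .
$$
Different values of $R$ give equivalent norms. Since $\varrho$ is $1$-Lipschitz,
$\|\mathbf G*h\|_*\le C\|h\|_*$. Fix a smooth radial $\chi\ge0$, $\chi\not\equiv0$, supported in the unit ball. Let
$Z_j$ have the component $(\chi\nabla U)(x-\xi_j)\cdot\xi_j/R$ in place $j$ modulo $N$ and zero in the other
places, and let $Z=\sum_jZ_j$. Then $W,Z\in\mathcal X$, and $\|W\|_*+\|Z\|_*\le C$ by \eqref{sum} below.

\begin{lemma}\label{inv}
For small $\va$ and every $h\in\mathcal X$, there is a unique $(\omega,c)\in\mathcal X\times\R$ with
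$$
-\Delta\omega+\mathbf M\omega-f'(W)\omega=h+cZ,\qquad\int\omega\cdot Z_0=0 .
$$
It satisfies $\|\omega\|_*+|c|\le C\|h\|_*$.
\end{lemma}

\begin{proof}
After convolution with $\mathbf G$, the problem is a compact perturbation of the identity on
$\mathcal X\times\R$. So it is enough to prove the estimate. If it fails, there is a sequence with $\va\to0$,
arbitrary $\ell$, $\|\omega\|_*+|c|=1$ and $\|h\|_*\to0$. Along a subsequence, $c\to\bar c$ and
$\omega(\xi_0+\cdot)\to\bar\omega$ locally uniformly, where $|\bar\omega|\le e^{-|x|/2}$ and
$$
(-\Delta+1-3U^2)\bar\omega_0=\bar c\,\chi\partial_1U,\qquad\int\bar\omega_0\,\chi\partial_1U=0,\qquad
(-\Delta+1)\bar\omega_i=0\quad(i\ne0).
$$
Testing with $\partial_1U$ gives $\bar c=0$. Since $\bar\omega_0$ is even in $x_2$ and $x_3$, non-degeneracy gives
$\bar\omega=0$. By symmetry, $\omega\to0$ uniformly on each set where $\varrho$ is bounded. As
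$|f'(W)|\le Ce^{-\varrho}$, we get $\|f'(W)\omega\|_*\to0$. Then $\omega=\mathbf G*(f'(W)\omega+h+cZ)$ tends to zero in norm,
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
\emph{Step 1: reduction.} Let $E=f(W)-\sum_jf(W_j)$. By Proposition~\ref{energy}, $\|E\|_*\le C\beta$. Apply
Lemma~\ref{inv} with $h=E+f(W+\omega)-f(W)-f'(W)\omega$. The part $h-E$ is at least quadratic in $\omega$.
So the contraction principle gives $(\omega,c)$, with $\|\omega\|_*+|c|\le C\beta$, such that $w=W+\omega$ satisfies
$$
-\Delta w+\mathbf Mw-f(w)=cZ,\qquad\int\omega\cdot Z_0=0 .
$$
By the implicit function theorem, $(\omega,c)$ is a $C^1$ function of $R$. By the equation, $\omega$ is also
$C^1$ with values in $H^1$.

Let $F(R)=I(w)/m$. By symmetry, $I'(w)\omega=0$. Moreover $\|(-\Delta+\mathbf M)\omega\|_*\le C\beta$ and
$\int e^{-\varrho}\le Cm$. Taylor's formula at $w$ therefore gives $I(W)=I(w)+O(m\beta^2)$. By
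Proposition~\ref{energy},
$$
F(R)=I(W_0)+\kappa\beta\Bigl(e^{-s}-\frac\nu qe^{-qs}+o(1)\Bigr),\qquad\nu=\min\{\ell-1,2\},
$$
where $\kappa>0$ is an absolute constant and $I(W_0)$ does not depend on $R$. The function
$e^{-s}-\frac\nu qe^{-qs}$ attains its maximum only at $s_*=\ln\nu/(q-1)$, and $0\le s_*<1.7$. As $(q,\nu)$ lies
in a compact set, $F$ has an interior maximum at some $s=s_*+o(1)$. At this point
$$
0=F'(R)=c\int Z_0\cdot\partial_Rw=c\Bigl(-\int\chi(\partial_1U)^2+o(1)\Bigr),
$$
where we used $\int Z_0\cdot\partial_R\omega=-\int\partial_RZ_0\cdot\omega=O(\beta)$. So $c=0$ and $w$ solves
\eqref{sysN}. Estimate \eqref{close} follows from $\beta\le\va$ and \eqref{diff} below, summed over $j$ as in
\eqref{sum}. By \eqref{beta}, $\va de^{(q-1)d}=(d/d_*)e^{(q-1)s}=\nu+o(1)$.

\emph{Step 2: the case $N=2$.} Write $w=(u,v)$. Property (a) holds because $w\in\mathcal X$. By \eqref{close},
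there is a fixed $\rho_0$ such that, with $D_j=\{|x-\xi_j|\le\rho_0\}$, we have $|u|\le\frac14$ outside the $D_j$
with $j$ even, and $|v|\le\frac14$ outside the $D_j$ with $j$ odd. By interior estimates,
$w(\xi_0+\cdot)=(U,0)+o(1)$ in $C^2_{loc}$.

It follows that $S>0$ on every $D_j$. Outside these balls $S^2+3A^2<1$, so the maximum principle gives $S>0$ in $\R^3$.

The wedge $\mathcal C=\{0<\theta<\pi/\ell\}$ meets only $D_0$ and $D_1$. In $\mathcal C$ the functions
$\phi=-u_\theta$ and $\psi=v_\theta$ are mirror images of each other. They solve \eqref{der}, and they vanish on
$\partial\mathcal C$ and at infinity. For $|z|\le\rho_0$ we have $R^{-1}\phi(\xi_0+z)=-\partial_2U(z)+o(1)$ in $C^1$. Both
$\phi(\xi_0+z)$ and $\partial_2U(z)$ vanish for $z_2=0$, and $-\partial_2U\ge c_0z_2$ for $z_2\ge0$, with $c_0>0$. So $\phi>0$ in $D_0\cap\mathcal C$.
If $\phi$ had a negative minimum $-c_1$ in $\mathcal C$, it would be attained outside $D_0$. At that point
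$$
0\ge-\Delta\phi=(3u^2-1)\phi+\va\psi\ge\bigl(\tfrac{13}{16}-\va\bigr)c_1>0,
$$
which is absurd. Hence $\phi,\psi\ge0$, and the strong maximum principle gives (b).

By (b), $u$ is positive and $u\ge|v|$ at any local maximum point of $u$. The equation gives $u^2\ge1-\va$ there, so
the point lies in some $D_j$ with $j$ even. The only critical point of $U$ is a non-degenerate maximum. So
each of these balls contains exactly one local maximum point of $u$, and (c) follows by symmetry.
\end{proof}

\appendix

\section{Energy expansion}

We keep the notation of Section~4. With $H=U_\va^3+(N-1)V_\va^3$ we have
$$
U_\va=G*U_\va^3-\Gamma*H,\qquad V_\va=G*V_\va^3-\Gamma*H .
$$
By \eqref{block}, $|U_\va^3|+|H|\le Ce^{-3|x|/2}$ and $|V_\va^3|\le C\va^3e^{-3|x|/2}$. So \eqref{G} gives
\begin{equation}\label{tail}
|U_\va|+|V_\va|\le\frac{Ce^{-\mu|x|}}{1+|x|},\qquad|V_\va|\le C\va e^{-\mu|x|}.
\end{equation}
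By interior estimates, the first bound also holds for the gradients. From \eqref{block} and \eqref{tail} we have
$|(-\Delta+1)(U_\va-U)|\le C\va e^{-3|x|/4}$, and hence
\begin{equation}\label{diff}
|U_\va-U|+|V_\va|\le C\va e^{-3|x|/4}.
\end{equation}

Let $\xi=|\xi|e$, with $|\xi|\to\infty$ and $\va|\xi|\to0$. For fixed $z$, the ratios of $G(\xi+z)$ to
$e^{-|\xi|}/(4\pi|\xi|)$ and of $\Gamma(\xi+z)$ to $\va e^{-|\xi|}/(8\pi)$ both equal $e^{-e\cdot z}+o(1)$. In the
convolutions above we use dominated convergence over the source points $z'$ with $|z'|\le|\xi|/2$. The remaining
ones contribute a relative error $O(|\xi|e^{-|\xi|/8})$. With $a=\frac1{4\pi}\int U^3e^{z_1}dz$ we obtain
\begin{equation}\label{asym}
U_\va(\xi+z)=\bigl(ae^{-e\cdot z}+o(1)\bigr)\frac{e^{-|\xi|}}{|\xi|},\qquad
V_\va(\xi+z)=-\bigl(ae^{-e\cdot z}+o(1)\bigr)\frac\va2e^{-|\xi|}.
\end{equation}

\begin{proposition}\label{energy}
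Uniformly for $\ell\ge2$ and $|s|\le2$, we have $\|f(W)-\sum_jf(W_j)\|_*\le C\beta$ and
$$
\frac1mI(W)=I(W_0)+2\pi a^2\beta\Bigl(e^{-s}-\frac\nu qe^{-qs}+o(1)\Bigr),\qquad\nu=\min\{\ell-1,2\}.
$$
\end{proposition}

\begin{proof}
For $j\not\equiv0$ modulo $m$ let $d_j=|\xi_j-\xi_0|$, so that $d_1=d$ and $d_N=qd$. Put
$\beta_j=e^{-\mu d_j}/d_j$ if $N$ divides $j$, and $\beta_j=\va e^{-\mu d_j}$ otherwise. We have
$d_j\ge\max\{\sqrt2,2j/\pi\}\,d$ for $2\le j\le m/2$, and $d_{Nj}\ge\max\{\sqrt2,2j/\pi\}\,qd$ for $2\le j\le\ell/2$.
Since $\va d\to0$, it follows from \eqref{beta} that
\begin{equation}\label{bj}
\sum_{j\ne0}\beta_j\le C\beta,\qquad\sum_{j\ne0,\pm1,\pm N}\beta_j=o(\beta).
\end{equation}
The points $\xi_j$ are at distance at least $1$ from each other, so \eqref{tail} gives
\begin{equation}\label{sum}
\sum_j|W_j|^\gamma\le C\sum_je^{-3\gamma|x-\xi_j|/4}\le Ce^{-\gamma\varrho/2},\qquad\tfrac14\le\gamma\le1 .
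\end{equation}

Fix a component, and let $a_j$ be that component of $W_j$. If $N$ does not divide $j-j'$, then at least one of $a_j,a_{j'}$
is a translate of $V_\va$. In all cases, one of $|x-\xi_j|$ and $|x-\xi_{j'}|$ is at least $d_{j-j'}/2$. So \eqref{tail} gives
\begin{equation}\label{pair}
|a_ja_{j'}|\le C\beta_{j-j'}\qquad\text{in }\R^3,\quad j\ne j'.
\end{equation}

The difference $(\sum a_j)^3-\sum a_j^3$ consists of terms $a_j^2a_{j'}$ and $a_ja_{j'}a_{j''}$ with distinct indices.
By \eqref{pair}, these are bounded by $C\beta_{j-j'}|a_j|$ and $C\beta|a_ja_{j'}a_{j''}|^{1/3}$ respectively. Summing with
\eqref{bj} and \eqref{sum}, we get the first assertion.

The difference $(\sum a_j)^4-\sum a_j^4-4\sum_{j\ne j'}a_j^3a_{j'}$ consists of monomials $P$ in which each index occurs
at most twice. Each of them is a product of two factors as in \eqref{pair}. So $|P|\le C\beta^2$, and hence
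$|P|\le C\beta^{3/2}|P|^{1/4}$. By \eqref{sum} their sum is $O(\beta^{3/2}e^{-\varrho/2})$, and its integral is $O(m\beta^{3/2})$.
Using the equation for $W_j$ in the quadratic part of $I$, and then the symmetry, we find
$$
\frac1mI(W)=I(W_0)-\frac12\sum_{j\ne0}\int f(W_0)\cdot W_j+O(\beta^{3/2}).
$$

By \eqref{pair}, $|f(W_0)\cdot W_j|\le C\beta_j|W_0|^2$. So by \eqref{bj} the terms with $j\ne\pm1,\pm N$ add up to
$o(\beta)$. For the other terms, the same bound allows dominated convergence, and \eqref{asym} gives
$$
\int f(W_0)\cdot W_{\pm1}=-\bigl(4\pi a^2+o(1)\bigr)\frac\va2e^{-d},\qquad
\int f(W_0)\cdot W_{\pm N}=\bigl(4\pi a^2+o(1)\bigr)\frac{e^{-qd}}{qd}.
$$
Here the components of $f(W_0)$ equal to $V_\va^3$ contribute only $O(\va^2\beta)$. The indices $\pm1$ are distinct modulo
$m$, while $\pm N$ give $\nu$ distinct indices. The expansion now follows from \eqref{beta}.
\end{proof}

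\begin{thebibliography}{99}

\bibitem{AA} N. Akhmediev and A. Ankiewicz, \emph{Solitons: Nonlinear Pulses and Beams},
Chapman \& Hall, London, 1997.

\bibitem{Am} H. Amann, Fixed point equations and nonlinear eigenvalue problems in ordered Banach
spaces, \emph{SIAM Rev.} 18 (1976), 620--709.

\bibitem{ACR} A. Ambrosetti, E. Colorado and D. Ruiz, Multi-bump solitons to linearly coupled systems
of nonlinear Schr\"odinger equations, \emph{Calc. Var. Partial Differential Equations} 30 (2007), 85--112.

\bibitem{BS} J. Busca and B. Sirakov, Symmetry results for semilinear elliptic systems in the whole
space, \emph{J. Differential Equations} 163 (2000), 41--56.

\bibitem{CGNT} S.-M. Chang, S. Gustafson, K. Nakanishi and T.-P. Tsai, Spectra of linearized operators
for NLS solitary waves, \emph{SIAM J. Math. Anal.} 39 (2007), 1070--1111.

\bibitem{D} E. N. Dancer, New solutions of equations on $\R^n$, \emph{Ann. Scuola Norm. Sup. Pisa Cl.
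Sci.} (4) 30 (2001), 535--563.

\bibitem{DK} A. S. Desyatnikov and Yu. S. Kivshar, Necklace-ring vector solitons, \emph{Phys. Rev.
Lett.} 87 (2001), 033901.

\bibitem{F} A. Farina, On the classification of solutions of the Lane--Emden equation on unbounded
domains of $\R^N$, \emph{J. Math. Pures Appl.} 87 (2007), 537--561.

\bibitem{GNN} B. Gidas, W.-M. Ni and L. Nirenberg, Symmetry of positive solutions of nonlinear elliptic
equations in $\R^n$, \emph{Adv. in Math. Suppl. Stud.} 7A (1981), 369--402.

\bibitem{GS} B. Gidas and J. Spruck, Global and local behavior of positive solutions of nonlinear
elliptic equations, \emph{Comm. Pure Appl. Math.} 34 (1981), 525--598.

\bibitem{KT} H. Koch and D. Tataru, Carleman estimates and absence of embedded eigenvalues,
\emph{Comm. Math. Phys.} 267 (2006), 419--449.

\bibitem{Kw} M. K. Kwong, Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$,
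\emph{Arch. Rational Mech. Anal.} 105 (1989), 243--266.

\bibitem{LP} C.-S. Lin and S. Peng, Segregated vector solutions for linearly coupled nonlinear
Schr\"odinger systems, \emph{Indiana Univ. Math. J.} 63 (2014), 939--967; arXiv:1310.1718.

\bibitem{MPW} M. Musso, F. Pacard and J. Wei, Finite-energy sign-changing solutions with dihedral
symmetry for the stationary nonlinear Schr\"odinger equation, \emph{J. Eur. Math. Soc.} 14 (2012), 1923--1953.

\bibitem{PW} S. Peng and Z.-Q. Wang, Segregated and synchronized vector solutions for nonlinear
Schr\"odinger systems, \emph{Arch. Rational Mech. Anal.} 208 (2013), 305--339.

\bibitem{WaY} C. Wang and J. Yang, Infinitely many solutions to linearly coupled Schr\"odinger systems
with non-symmetric potentials, arXiv:1403.2179.

\bibitem{WY} J. Wei and S. Yan, Infinitely many positive solutions for the nonlinear Schr\"odinger
equations in $\R^N$, \emph{Calc. Var. Partial Differential Equations} 37 (2010), 423--439.

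\end{thebibliography}

\end{document}
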